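\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\e}{\epsilon}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\newcommand{\bs}{\bar s}
\newcommand{\bt}{\bar t}
\newcommand{\bx}{\bar x}
\newcommand{\bz}{\bar z}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fF}{\mathfrak{F}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\bf Form factors in the quantum ILW\\[2mm] and KdV hierarchies}
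\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
We consider the quantum intermediate long wave hierarchy of arbitrary rank and its Korteweg--de Vries limit. We prove determinant representations for the matrix elements of the current, of the stress tensor and of a family of vertex operators between on-shell Bethe vectors. The existence of determinant formulas for form factors in these models was conjectured by Litvinov in 2013.
\end{abstract}

\section{Introduction}

Correlation functions of a quantum integrable model are sums over form factors, the matrix elements of local operators between eigenstates. Such sums are tractable mainly when each form factor is one determinant built from the Bethe roots. For models with $GL(2)$ symmetry, formulas of this kind come from \cite{Kor82,Sla89,KMT99}. For $GL(3)$ they were found in \cite{BPRS13,PRS14}, although no determinant was available there for a general scalar product.

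Two-dimensional conformal field theory has integrable structures of a different origin. The basic one is the quantum Korteweg--de Vries (KdV) hierarchy \cite{BLZ96}. It is a limit of the quantum intermediate long wave (ILW) hierarchy, which depends on a twist $p$ and is governed by the affine Yangian of $\mathfrak{gl}(1)$. The ILW Hamiltonian is also the operator of quantum multiplication by a divisor on Hilbert schemes and instanton moduli spaces \cite{OP10,MO19}. Bethe equations for its spectrum were proposed by Nekrasov and Okounkov and by Litvinov \cite{Lit13}. They were derived, together with Bethe vectors, in \cite{FJMM15,AO17,LV20}.

Much less is known about matrix elements. In the Benjamin--Ono limit $p\to0$ the Bethe roots are explicit, and the matrix elements of suitable vertex operators factorize \cite{AFLT11,CO12}. In the KdV case they were studied quasi-classically in \cite{Smi98}. For general $p$, Litvinov proposed a Gaudin-type formula for the norms and conjectured that the form factors of local operators have determinant representations as well \cite[section 4, item 3]{Lit13}. To our knowledge no such representation has been found. The two-body factor in the Bethe equations has three zeros instead of one, so the usual identities for the six-vertex partition function do not apply.

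In this paper we prove determinant representations for the current and the stress tensor, at arbitrary rank and at all levels. In the rank two model of \cite{Lit13} these two fields generate the chiral algebra. At $p=1$ we obtain the matrix elements of the Virasoro generators between Bethe eigenvectors of the quantum KdV Hamiltonian.

The strategy is that of Pakuliak, Ragoucy and Slavnov \cite{PRS14}. One acts with the operator on a Bethe vector and writes the resulting scalar products as sums over partitions of the roots. One then uses the Bethe equations, and a summation identity proved by comparing residues, to turn the sum into the expansion of one determinant. The new ingredient is Lemma~\ref{L-sum}. It removes the highest coefficients from the sum without ever computing them. What remains is a sum over partitions into three subsets, one for each zero of the two-body factor.

The paper is organized as follows. Section~\ref{S-back} defines the model, the Bethe vectors and their scalar product. The results are stated in section~\ref{S-res}. Section~\ref{S-der} treats the vertex operator, and section~\ref{S-other} deduces the other formulas. The appendices contain the algebraic identities. Known facts that we need are reproved there in our normalization, so that the paper is self-contained.

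\section{General background}\label{S-back}

\subsection{The quantum ILW model}

Let $\e_1,\e_2,\e_3$ be non-zero complex numbers with $\e_1+\e_2+\e_3=0$, and put $\sigma=\e_1\e_2\e_3$. For $i=1,\dots,N$ fix a complex number $u_i$ and a number $\theta_i\in\{\e_1,\e_2,\e_3\}$. Put $\eta_i=-\theta_i/\sigma$ and $\Theta=\sum_i\theta_i$. The space of states is the Fock space of $N$ bosons
\begin{equation}
[a^{(i)}_k,a^{(j)}_l]=\eta_i\,k\,\delta_{ij}\delta_{k+l,0},\qquad a^{(i)}_0=0,\qquad a^{(i)}_k|0\rangle=0\quad(k>0).
\end{equation}
It is graded by the level. It carries the bilinear form with $(|0\rangle,|0\rangle)=1$ and $(a_k^{(i)})^{\rm t}=a^{(i)}_{-k}$. The modes of the current and of the stress tensor are, for $k\ne0$,
\begin{equation}
J_k=\sum_i a^{(i)}_k,\qquad T_k=\sum_i\bigl(L^{(i)}_k+(u_i+k\varrho_i)a^{(i)}_k\bigr),\qquad
L^{(i)}_k=\frac1{2\eta_i}\sum_l :\!a^{(i)}_la^{(i)}_{k-l}\!:\,,
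\end{equation}
where $2\varrho_i=\sum_{j>i}\theta_j-\sum_{j<i}\theta_j$. The mode $T_0$ is the level plus a constant. Define
\begin{align}
h_i&=\frac1{6\eta_i^2}\sum_{k+l+m=0}:\!a^{(i)}_ka^{(i)}_la^{(i)}_m\!:+\frac1{\eta_i}\sum_{k>0}\Bigl(u_i-\frac{k\theta_i}2\Bigr)a^{(i)}_{-k}a^{(i)}_k,\\
H&=\sum_ih_i+\sigma\sum_{i<j}\sum_{k>0}k\,a^{(i)}_{-k}a^{(j)}_k,\qquad
H_p=H-\sigma\sum_{k>0}\frac{k}{1-p^k}J_{-k}J_k .
\end{align}
If all $\theta_i=\e_3$, then $H_p$ is the $\mathfrak{gl}(N)$ ILW Hamiltonian of \cite{Lit13,LV20}, up to normalization. Throughout, $p\neq0$, and either $p$ is not a root of unity or $p=1$. The operator $H_p$ is used only in the first case. For $k\ne0$ the commutation relations give
\begin{equation}\label{HJ}
[H,J_{-k}]=kT_{-k}-\frac{k|k|\Theta}2J_{-k},\qquad
[H_p,J_{-k}]=kT_{-k}+\frac{k^2\Theta}2\,\frac{1+p^k}{1-p^k}\,J_{-k}.
\end{equation}
The transposed operators $H^{\rm t}$ and $T_k^{\rm t}$ are obtained from $H$ and $T_{-k}$ by reversing the order of the $N$ bosons.

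\subsection{Notations}

We use the functions
\begin{equation}\label{funcs}
\omega(v)=\frac{(v-\e_1)(v-\e_2)(v-\e_3)}{v},\qquad
g_a(v)=\frac{\omega(v)}{v^2-\e_a^2}=1+\frac{\sigma}{\e_a^2}\Bigl(\frac1v-\frac1{v+\e_a}\Bigr).
\end{equation}
They satisfy $g_a(v-\e_a)=g_a(-v)$. We abbreviate $g=g_3$ and $\chi=\e_1\e_2/\e_3$, and we write $\omega(x,y)=\omega(x-y)$, $g_a(x,y)=g_a(x-y)$. Further,
\begin{equation}
\lambda_\pm(x)=\prod_{i=1}^N\Bigl(x-u_i\pm\frac{\theta_i}2\Bigr),\qquad
r_i(x)=\frac{x-u_i+\theta_i/2}{x-u_i-\theta_i/2},\qquad r(x)=\frac{\lambda_+(x)}{\lambda_-(x)}.
\end{equation}
As in \cite{PRS14}, a bar marks a set of variables and roman subscripts mark the parts of a partition. If an argument of one of the functions above is a set, the product over this set is meant. We also write $x_{ij}=x_i-x_j$.

\subsection{Bethe vectors}

Consider sequences $F=(F_n)_{n\ge0}$ of symmetric rational functions in $n$ variables, and write $F(\bx)$ for the component with $\#\bx$ variables. They form an associative algebra under the shuffle product
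\begin{equation}
(F*G)(\bx)=\sum F(\bx_\I)G(\bx_\II)\,\omega(\bx_\I,\bx_\II),
\end{equation}
where the sum runs over all partitions of $\bx$. A symmetric function cannot have a simple pole at $x_i=x_j$. Hence the denominator of $\omega$ creates no poles, and polynomials form a subalgebra. Multiplication by $\sum_ix_i$ is a derivation, which we denote by $D$. Let $e_j$ be the function $x^j$ of one variable, and put
\begin{equation}
P_1=e_0,\qquad P_{k+1}=\frac1k[e_1,P_k],\qquad \Lambda_k=\frac1kDP_k .
\end{equation}
The $P_k$ are polynomials in $k$ variables, for example $P_2=-2\sigma$. By Lemma~\ref{L-sh} they commute with each other, and
\begin{equation}\label{K}
K_a(z):=\exp_*\Bigl(\e_a\sum_{k>0}\frac{z^k}kP_k\Bigr)\quad\text{has components}\quad
(\e_az)^n\prod_{1\le i<j\le n}(x_{ij}^2-\e_a^2).
\end{equation}

Adjoin commuting symbols $\sd_1,\dots,\sd_N$ with $F*\sd_i=\sd_i*(r_i(\bx)F)$ and $D\sd_i=0$. Let $\sd$ be their product. We define the value of an element $M=\sd*G$ as $M(\bx)=\lambda_-(\bx)G(\bx)$. Then
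\begin{equation}\label{LR}
\begin{aligned}
(F*M)(\bx)&=\sum F(\bx_\I)M(\bx_\II)\,\lambda_+(\bx_\I)\,\omega(\bx_\I,\bx_\II),\\
(M*F)(\bx)&=\sum F(\bx_\I)M(\bx_\II)\,\lambda_-(\bx_\I)\,\omega(\bx_\II,\bx_\I).
\end{aligned}
\end{equation}
For a vector $v_i=\varphi(a^{(i)}_{-1},a^{(i)}_{-2},\dots)|0\rangle$ of the $i$-th boson put $\sC_i(v_i)=\varphi(\ad P_1,\ad P_2,\dots)\,\sd_i$, and
\begin{equation}
\sC(v_1\otimes\dots\otimes v_N)=\sC_1(v_1)*\dots*\sC_N(v_N),\qquad
\sB(v_1\otimes\dots\otimes v_N)=\sC_N(v_N)*\dots*\sC_1(v_1).
\end{equation}
The dual Bethe vector $\CC(\bs)$ and the Bethe vector $\BB(\bt)$ are defined by
\begin{equation}
\CC(\bs)\,v=\sC(v)(\bs),\qquad (v,\BB(\bt))=\sB(v)(\bt).
\end{equation}
Their levels are $\#\bs$ and $\#\bt$. They are polynomials in the parameters, since each variable of a factor $P_k$ acquires, for every $i$, one of the factors $x-u_i\pm\theta_i/2$. This is the rational form of the construction of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM15}; see also \cite{LV20}.

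In appendix~\ref{A-act} we prove the action formulas ($k>0$)
\begin{gather}
\sC J_{-k}=[P_k,\sC],\qquad \sC H=D\sC+\sigma\sum_{k>0}k\,P_k*\sC J_k,\label{act1}\\
\sC T_{-k}=[\Lambda_k,\sC]-\frac{k\Theta}2\,(P_k*\sC+\sC*P_k).\label{act2}
\end{gather}
They also hold for $\sB$, with $H^{\rm t}$ and $T_k^{\rm t}$ in place of $H$ and $T_{-k}$.

We call a set $\bs$, and the corresponding vectors, {\it on-shell} if $s_{ij}\notin\{0,\e_1,\e_2,\e_3\}$ for $i\ne j$, if $\lambda_\pm(s_i)\ne0$, and if the Bethe equations hold:
\begin{equation}\label{BE}
p\,r(s_i)\prod_{j\ne i}\frac{\omega(s_i,s_j)}{\omega(s_j,s_i)}=1\qquad\text{for all } i.
\end{equation}
Multiplying them over a subset $\bs_\I$, we get
\begin{equation}\label{BE2}
\lambda_-(\bs_\I)\,\omega(\bs_\II,\bs_\I)=p^{\#\bs_\I}\lambda_+(\bs_\I)\,\omega(\bs_\I,\bs_\II).
\end{equation}
By \eqref{LR}, for a polynomial $F$ in $k$ variables and $M$ with polynomial values,
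\begin{equation}\label{cyc}
(M*F)(\bs)=p^k\,(F*M)(\bs).
\end{equation}
In particular $\CC(\bs)J_{-k}=(1-p^k)(P_k*\sC)(\bs)$. Substituting this into \eqref{act1}, we find for on-shell vectors
\begin{equation}\label{eig}
\CC(\bs)H_p=E(\bs)\,\CC(\bs),\qquad H_p\,\BB(\bt)=E(\bt)\,\BB(\bt),\qquad E(\bs)=\sum_is_i .
\end{equation}
At $p=1$ we have instead $\CC(\bs)J_{-k}=0$ and $J_k\BB(\bt)=0$ for $k>0$.

\subsection{Scalar products and form factors}

For functions of two sets of variables we use the product
\begin{equation}
(F\star G)(\bs|\bt)=\sum F(\bs_\I|\bt_\I)\,G(\bs_\II|\bt_\II)\,\omega(\bs_\I,\bs_\II)\,\omega(\bt_\II,\bt_\I),
\end{equation}
where $\bs$ and $\bt$ are partitioned independently. It is the product $*$ in $\bs$ and the opposite product in $\bt$. We write $F\otimes G$ for the function $F(\bs)G(\bt)$. Multiplication by $\sum_is_i-\sum_jt_j$ is a derivation $\cD$. The shift $F^{[\gamma]}(\bs|\bt)=F(\bs|\bt+\gamma)$ is an automorphism.

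The {\it highest coefficient} $Z$ is defined by the recursion
\begin{equation}\label{Zdef}
Z(\emptyset|\emptyset)=1,\qquad \cD Z=\Omega\star Z,\qquad \Omega=\sigma\sum_{k>0}k\,P_k\otimes P_k ,
\end{equation}
which is of the type introduced in \cite{ABRR98}. It vanishes unless $\#\bs=\#\bt$, and $Z(s|t)=\sigma/(s-t)$. Its $\star$-inverse satisfies $\cD Z^{-1}=-Z^{-1}\star\Omega$. The following is the analog of the sum formulas of \cite{Kor82,Res86}.

\begin{prop}\label{P-sp}
The scalar product $S(\bs|\bt)=\CC(\bs)\BB(\bt)$ of arbitrary Bethe vectors is
\begin{equation}\label{SP}
S(\bs|\bt)=\sum Z(\bs_\I|\bt_\I)Z^{-1}(\bs_\II|\bt_\II)\,\lambda_+(\bs_\I)\lambda_-(\bt_\I)\lambda_-(\bs_\II)\lambda_+(\bt_\II)\,\omega(\bs_\I,\bs_\II)\,\omega(\bt_\II,\bt_\I).
\end{equation}
\end{prop}

\begin{proof}
Adjoin a symbol $\sd$ to the $\star$-algebra by $F\star\sd=\sd\star\bigl(r(\bs)r(\bt)^{-1}F\bigr)$ and $\cD\sd=0$. Give $\sd\star G$ the value $\lambda_-(\bs)\lambda_+(\bt)G$, and regard $S$ as an element of this form. The product $(F\otimes G)\star S$ then means left multiplication by $F$ in $\bs$ and right multiplication by $G$ in $\bt$, in the sense of \eqref{LR}. In $S\star(F\otimes G)$ the sides are interchanged. Formula \eqref{SP} reads $S=Z\star\sd\star Z^{-1}$.

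Compute $\CC(\bs)H\BB(\bt)$ by \eqref{act1}, once acting to the left and once to the right. In each case transfer the remaining mode of $J$ to the other vector, where it acts as $\ad P_k$. The terms in which $P_k$ multiplies from the left in both sets cancel, and we obtain $\cD S=\Omega\star S-S\star\Omega$. This equation determines $S$ recursively from $S(\emptyset|\emptyset)=1$. By \eqref{Zdef}, the element $Z\star\sd\star Z^{-1}$ solves it.
\end{proof}

A {\it form factor} is a matrix element $\CC(\bs)\,\mathcal O\,\BB(\bt)$ between two vectors that are on-shell for the same $p$. From now on $m=\#\bs$ and $n=\#\bt$.

\section{Main results}\label{S-res}

Our basic operator depends on three non-zero complex numbers $\bz=(z_1,z_2,z_3)$:
\begin{equation}\label{V}
V(\bz)=\;:\!\exp\Bigl(\sum_{k\ne0}\frac{\xi_k\,J_{-k}}{k(1-p^k)}\Bigr)\!:\,,\qquad \xi_k=\e_1z_1^k+\e_2z_2^k+\e_3z_3^k .
\end{equation}
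To describe its form factors we introduce the weights
\begin{equation}
\mu_i=\frac{g(s_i,\bt)}{\prod_{l\ne i}g(s_i,s_l)},\qquad \tilde\mu_j=\frac{g(\bs,t_j)}{\prod_{l\ne j}g(t_l,t_j)},
\end{equation}
and the prefactor
\begin{equation}
\cH=\e_3^{m+n}\,\lambda_+(\bs)\lambda_-(\bt)\,\frac{\Delta(\bs)\Delta(\bt)}{g(\bs,\bt)},\qquad
\Delta(\bx)=\prod_{i<j}\frac{(x_{ij}^2-\e_1^2)(x_{ij}^2-\e_2^2)}{x_{ij}^2}.
\end{equation}
Let $\cN(\bz)$ be the square matrix of size $m+n$ whose rows and columns are labeled by $s_1,\dots,s_m,t_1,\dots,t_n$, with entries
\begin{equation}\label{N}
\begin{aligned}
\cN_{s_i,s_j}&=z_3\,\mu_i\,\delta_{ij}+\chi\Bigl(\frac{z_1}{s_{ji}+\e_2}-\frac{z_2}{s_{ji}-\e_1}\Bigr),&
\cN_{s_i,t_j}&=\chi\Bigl(\frac{z_1^{-1}}{s_i-t_j}-\frac{z_2^{-1}}{s_i-t_j+\e_3}\Bigr),\\
\cN_{t_i,t_j}&=z_3^{-1}\tilde\mu_i\,\delta_{ij}+\chi\Bigl(\frac{z_1^{-1}}{t_{ij}+\e_2}-\frac{z_2^{-1}}{t_{ij}-\e_1}\Bigr),&
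\cN_{t_i,s_j}&=\chi\Bigl(\frac{z_1}{s_j-t_i}-\frac{z_2}{s_j-t_i+\e_3}\Bigr).
\end{aligned}
\end{equation}

\begin{prop}\label{P-V}
Let $p$ not be a root of unity, and let $\bs$ and $\bt$ be disjoint on-shell sets. Then
\begin{equation}
\CC(\bs)\,V(\bz)\,\BB(\bt)=\cH\,\det_{m+n}\cN(\bz).
\end{equation}
\end{prop}

Let $\widehat\cN$ be the matrix obtained by adding $1$ to every entry of $\cN(1,1,1)$. Explicitly,
\begin{equation}
\widehat\cN_{s_i,s_j}=\mu_i\delta_{ij}+\phi(s_{ji}),\qquad
\widehat\cN_{t_i,t_j}=\tilde\mu_i\delta_{ij}+\phi(t_{ij}),\qquad
\widehat\cN_{s_i,t_j}=\widehat\cN_{t_j,s_i}=g(s_i,t_j),
\end{equation}
where $\phi(v)=v(v+\e_2-\e_1)/\bigl((v+\e_2)(v-\e_1)\bigr)$.

\begin{prop}\label{P-JT}
Let $\bs$ and $\bt$ be disjoint on-shell sets with $k=m-n\ne0$. The value $p=1$ is allowed. Put
\begin{equation}
\fF=\frac{\cH}{k\,\e_3}\,\det_{m+n}\widehat\cN .
\end{equation}
Then the form factors of the current and of the stress tensor are
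\begin{align}
\CC(\bs)\,J_{-k}\,\BB(\bt)&=(1-p^k)\,\fF,\label{FJ}\\
\CC(\bs)\,T_{-k}\,\BB(\bt)&=\Bigl(\frac{1-p^k}{k}\bigl(E(\bs)-E(\bt)\bigr)-\frac{k\Theta}2(1+p^k)\Bigr)\fF .\label{FT}
\end{align}
\end{prop}

{\sl Remark 1.} These expressions seem to be singular when $s_i-t_j\in\{\e_1,\e_2,-\e_3\}$. The proof shows that, as rational functions of $\bs$ and $\bt$, they have poles only at $s_i=t_j$. At the other points they are defined by continuity.

Common roots do occur. In the KdV case with $u_1+u_2=0$, the solutions are symmetric under $s\to-s$ \cite{Lit13}, so that at odd levels they contain the root $0$.

\begin{prop}\label{P-com}
Let the on-shell sets $\bs$ and $\bt$ have common elements, and let $s_i-t_j\notin\{\e_1,\e_2,-\e_3\}$ for all $i,j$. Then Propositions~\ref{P-V} and~\ref{P-JT} remain true if $\cH\det\cN$ and $\cH\det\widehat\cN$ are understood as follows. Evaluate all ingredients at $(\bs,\bt+\delta)$, multiply each $\tilde\mu_j$ by $\kappa_j=r(t_j)/r(t_j+\delta)$, and let $\delta\to0$.
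\end{prop}

The limit is again one determinant with finite entries; it is constructed in section~\ref{S-com}. The extreme case $\bs=\bt$ gives the norm.

\begin{cor}\label{C-norm}
For an on-shell set $\bs$ with $n$ elements,
\begin{equation}\label{norm}
\CC(\bs)\BB(\bs)=\sigma^n\lambda_+(\bs)\lambda_-(\bs)\prod_{i\ne j}\omega(s_i,s_j)\,\det_nG,\qquad
G_{ij}=\frac{\partial}{\partial s_j}\log\Bigl(r(s_i)\prod_{l\ne i}\frac{\omega(s_i,s_l)}{\omega(s_l,s_i)}\Bigr).
\end{equation}
\end{cor}

This is a Gaudin formula of the type proposed in \cite{Lit13}, where the vectors are normalized differently.

Finally let $N=2$, $\theta_1=\theta_2=\e_3$ and $p=1$. Put $\eta=-1/(\e_1\e_2)$ and $b_k=a^{(1)}_k-a^{(2)}_k$. The operators
\begin{equation}
\sL_k=\frac1{4\eta}\sum_l:\!b_lb_{k-l}\!:+\frac{u_1-u_2+k\e_3}2\,b_k+\mathsf h\,\delta_{k,0},\qquad
\mathsf h=\frac{\e_3^2-(u_1-u_2)^2}{4\e_1\e_2},
\end{equation}
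commute with the $J_l$. They generate the Virasoro algebra with central charge $c=1+6\e_3^2/(\e_1\e_2)$. Up to a constant, the quantum KdV Hamiltonian is \cite{BLZ96}
\begin{equation}
\mathbf I_3=2\sum_{k>0}\sL_{-k}\sL_k+\sL_0^2-\frac{c+2}{12}\,\sL_0 .
\end{equation}

\begin{prop}\label{P-kdv}
In this setting, on-shell vectors with $\det G\ne0$ are non-zero eigenvectors of $\mathbf I_3$. For $m\ne n$, and for sets as in Proposition~\ref{P-JT} or~\ref{P-com},
\begin{equation}\label{FL}
\CC(\bs)\,\sL_{n-m}\,\BB(\bt)=-2\,\cH\,\det_{m+n}\widehat\cN .
\end{equation}
\end{prop}

{\sl Remark 2.} As a check, take $(\e_1,\e_2,\e_3)=(1,2,-3)$ and $u_1=-u_2=1/2$, so that $c=28$ and $\mathsf h=1$. At level two there are on-shell sets $\{x,-x\}$ with $2x^4-4x^2-1=0$. By \eqref{FL} and \eqref{norm}, these two states contribute approximately $17.573$ and $0.427$ to $\langle0|\sL_2\sL_{-2}|0\rangle$. The sum is $18=4\mathsf h+c/2$, as it should be.

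\section{Derivation of the determinant representation}\label{S-der}

Put $Y_a=K_a(z_a)\otimes K_a(z_a^{-1})$. By \eqref{K},
\begin{equation}\label{Y}
Y:=Y_1\star Y_2\star Y_3=\exp_*\Bigl(\sum_{k>0}\frac{\xi_k}kP_k\Bigr)\otimes\exp_*\Bigl(\sum_{k>0}\frac{\xi_{-k}}kP_k\Bigr).
\end{equation}
By \eqref{act1}, each of the two exponentials in $V(\bz)$ acts on the adjacent Bethe vector by conjugation with an exponential of the $P_k$. Using \eqref{cyc}, we collect the two factors of the conjugation on the left of $\sC$ and on the right of $\sB$. In the exponents this multiplies $P_k$ by $1-p^k$ and by $p^{-k}-1$ respectively, which cancels the denominators in \eqref{V}. Hence
\begin{equation}
\CC(\bs)V(\bz)\BB(\bt)=(Y\star S)(\bs|\bt).
\end{equation}
The right-hand side is a polynomial in $\bs$ and $\bt$. It is given by \eqref{SP} with $Z$ replaced by $Y\star Z$. We shall prove that for on-shell sets, including the case $p=1$,
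\begin{equation}\label{core}
(Y\star S)(\bs|\bt)=\cH\,\det\cN(\bz).
\end{equation}

\subsection{The case of disjoint sets}\label{S-dis}

By Lemma~\ref{L-Z}, all terms of the sum for $Y\star S$ are finite. Apply \eqref{BE2} to the subsets $\bs_\II$ and $\bt_\II$. This reverses the arguments of both factors $\omega$ in \eqref{SP}. The powers of $p$ cancel, because $\#\bs_\II=\#\bt_\II$. We obtain
\begin{equation}\label{onsh}
(Y\star S)(\bs|\bt)=\lambda_+(\bs)\lambda_-(\bt)\,(Z^{-1}\star Y\star Z)(\bs|\bt).
\end{equation}
The Bethe equations are not used again in this subsection. We compute the last factor for generic $\bs$ and $\bt$. By Lemma~\ref{L-Z} its only poles are at $s_i=t_j$, which accounts for Remark~1.

Let $W_a(\bs|\bt)=Y_a(\bs|\bt)\,g_a(\bs,\bt)$. Lemma~\ref{L-sum} gives
$W_a^{[\gamma]}=(Z^{-1})^{[\gamma-\e_a]}\star Y_a\star Z^{[\gamma]}$.
Choose $(\gamma_1,\gamma_2,\gamma_3)=(\e_1,-\e_3,0)$. Since $\e_1+\e_2+\e_3=0$, the inner highest coefficients cancel in the product:
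\begin{equation}\label{tele}
Z^{-1}\star Y\star Z=W_1^{[\gamma_1]}\star W_2^{[\gamma_2]}\star W_3^{[\gamma_3]}.
\end{equation}

The right-hand side is a sum over all ways of giving each variable a color $a\in\{1,2,3\}$. The weight of a coloring is a product of the following factors.
\begin{itemize}
\item A variable $s$ of color $a$ gives $\e_az_a$, and a variable $t$ of color $a$ gives $\e_az_a^{-1}$.
\item Two variables from the same set, both of color $a$ and with difference $v$, give $v^2-\e_a^2$.
\item Variables $s,s'$ of colors $a<a'$ give $\omega(s,s')$. Variables $t,t'$ of colors $a<a'$ give $\omega(t',t)$.
\item A pair $s,t$ gives $g_a(s-t-\gamma_a)$ if both have color $a$, and $1$ otherwise.
\end{itemize}
Divide the factor of each pair by the factor of the same pair in $\Delta(\bs)\Delta(\bt)/g(\bs,\bt)$. We call the result the reduced factor.

Suppose that a pair contains a variable of color $3$. By \eqref{funcs}, its reduced factor is a product of one contribution from each member of color $3$. A member $s$ contributes $1/g(s,s')$ if its partner is $s'$, and $g(s,t)$ if its partner is $t$. A member $t$ contributes $1/g(t',t)$ or $g(s,t)$. These contributions do not depend on the color of the partner. Therefore a variable $s_i$ of color $3$ has the total weight $\e_3z_3\mu_i$, and a variable $t_j$ of color $3$ has the total weight $\e_3z_3^{-1}\tilde\mu_j$.

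For the colors $1$ and $2$ the reduced factors are
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\text{pair}&(1,1)&(2,2)&(1,2)\\ \hline
\begin{array}{c}(s,s'),\ v=s-s'\\ (t,t'),\ v=t'-t\end{array}
&\dfrac{v^2}{v^2-\e_2^2}&\dfrac{v^2}{v^2-\e_1^2}&\dfrac{v(v-\e_3)}{(v+\e_1)(v+\e_2)}\\[4mm]
(s,t),\ v=s-t&\dfrac{v^2-\e_2^2}{v^2}&\dfrac{(v-\e_2)(v-\e_1+\e_3)}{(v+\e_3)^2}&g(v)
\end{array}
\end{equation}
and a pair $(s,t)$ of colors $(2,1)$ also gives $g(v)$. Attach to each variable a point $x$, and a point $y$ that depends on its color:
\begin{equation}\label{xy}
\begin{aligned}
s:&\quad x=s,&y&=s+\e_2\ \ \text{(color 1)},&y&=s-\e_1\ \ \text{(color 2)};\\
t:&\quad x=t+\e_2,&y&=t\ \ \text{(color 1)},&y&=t-\e_3\ \ \text{(color 2)}.
\end{aligned}
\end{equation}
Then every entry of \eqref{table} is the pair factor in Cauchy's formula
\begin{equation}
\det\frac1{y_j-x_i}=\prod_i\frac1{y_i-x_i}\prod_{i<j}\frac{(x_i-x_j)(y_i-y_j)}{(x_i-y_j)(y_i-x_j)} .
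\end{equation}
The weights of single variables equal $\e_1\e_2/(y-x)$ times $z_1$, $-z_2$, $-z_1^{-1}$, $z_2^{-1}$, for the four cases in \eqref{xy} in this order.

Fix the set of variables of color $3$. Each coloring of the remaining variables gives a Cauchy determinant, and the color of a variable affects only its own column. By linearity in the columns, the sum over these colorings is a principal minor of the matrix $\e_3\cN(\bz)$ with the terms $\mu_i$, $\tilde\mu_j$ omitted. The remaining sum, over the set of color $3$, is the expansion of $\det(\e_3\cN(\bz))$ with respect to those diagonal terms. Thus
\begin{equation}\label{det}
W_1^{[\gamma_1]}\star W_2^{[\gamma_2]}\star W_3^{[\gamma_3]}=\e_3^{m+n}\,\frac{\Delta(\bs)\Delta(\bt)}{g(\bs,\bt)}\,\det\cN(\bz).
\end{equation}
Equations \eqref{onsh}, \eqref{tele} and \eqref{det} prove \eqref{core} and Proposition~\ref{P-V}.

\subsection{The case of common roots}\label{S-com}

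Number the roots so that the common ones are $s_j=t_j$, $j=1,\dots,q$. Since $Y\star S$ is a polynomial, we may evaluate it at $(\bs|\bt+\delta)$ and let $\delta\to0$. Let $F^\sharp$ denote $F$ multiplied by $\kappa_j$ for every variable $t_j+\delta$ among its arguments. This operation respects the product $\star$. The shift does not change the differences $t_{ij}$, so the derivation of \eqref{onsh} now gives
\begin{equation}\label{onsh2}
(Y\star S)(\bs|\bt+\delta)=\lambda_+(\bs)\,\frac{\lambda_+(\bt+\delta)}{r(\bt)}\,\bigl(Z^{-1}\star Y^\sharp\star Z^\sharp\bigr)(\bs|\bt+\delta).
\end{equation}
The prefactor tends to $\lambda_+(\bs)\lambda_-(\bt)$.

For an arbitrary $X$, the product $Z^{-1}\star X\star Z^\sharp$ is a linear combination of the values of $X$ on subsets of the variables. We claim that the coefficients stay bounded as $\delta\to0$. To see this, regard $\bs$, $\bt$ and the $\kappa_j$ as independent variables. A coefficient is a polynomial in the $\kappa_j$. Near our point its only possible poles are simple poles at $s_j=t_j$, $j\le q$. They come from the terms in which both variables belong to $Z^{-1}$ or both belong to $Z^\sharp$. By Lemma~\ref{L-Z} the total residue is proportional to $\kappa_j\beta_j-1$, where
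\begin{equation}
\beta_j=\prod_{l\ne j}\frac{\omega(s_l,s_j)}{\omega(s_j,s_l)}\,\prod_{l\ne j}\frac{\omega(t_j,t_l)}{\omega(t_l,t_j)} .
\end{equation}
Substitute $\kappa_j=\beta_j^{-1}\bigl(1+(t_j-s_j)w_j\bigr)$ for $j\le q$. All residues then vanish, so we get a polynomial in the $w_j$ and the other $\kappa_l$ with regular coefficients. Along our line $\beta_j=1$ by \eqref{BE}, and $w_j=(\kappa_j-1)/\delta$ is bounded. This proves the claim.

By Lemma~\ref{L-sum},
\begin{equation}\label{WX}
W_1^{[\gamma_1]}\star W_2^{[\gamma_2]}\star W_3^\sharp=Z^{-1}\star X\star Z^\sharp,\qquad
X=Y_1\star Y_2\star Z^{[-\e_3]}\star\bigl((Z^{-1})^{[-\e_3]}\star Y_3\bigr)^\sharp .
\end{equation}
We have $s_i-t_j\ne-\e_3$ and $\kappa_j=1+O(\delta)$. Hence both $X$ and $Y^\sharp$ equal $Y+O(\delta)$ on all subsets. By the claim, \eqref{WX} differs from the last factor of \eqref{onsh2} by $O(\delta)$. In the sum over colorings, the operation $\sharp$ on $W_3$ just replaces $\tilde\mu_j$ by $\kappa_j\tilde\mu_j$. This proves \eqref{core} in the sense of Proposition~\ref{P-com}.

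Let us make the limit explicit. Denote the modified matrix by $\cN^\delta$. Put $g_0=g(-\delta)=-\chi/\delta+O(1)$, and $\alpha_j=\mu_j/g_0$ for $j\le q$. The $\alpha_j$ have finite non-zero limits, and $\mu_j\tilde\mu_j/g_0^2\to\beta_j=1$. The only unbounded entries of $\cN^\delta$ lie in the $2\times2$ blocks with labels $s_j,t_j$, $j\le q$, which are
\begin{equation}
g_0\begin{pmatrix}z_3\alpha_j&z_1^{-1}\\ z_1&(z_3\alpha_j)^{-1}\end{pmatrix}+O(1).
\end{equation}
For each $j\le q$, subtract $z_1/(z_3\alpha_j)$ times row $s_j$ from row $t_j$, and then divide row $s_j$ by $g_0$. Let $U$ be the matrix of these row operations. Then
\begin{equation}\label{U}
\cH\det\cN^\delta=(\cH g_0^q)\,\det(U\cN^\delta),
\end{equation}
and both $\cH g_0^q$ and the matrix $U\cN^\delta$ have finite limits. The same operations apply to $\widehat\cN$.

\section{Other form factors}\label{S-other}

\subsection{The current and the stress tensor}

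Let $k=m-n\ne0$, and let $\partial$ denote the derivative in $z_3$ at $\bz=(1,1,1)$. We first show that
\begin{equation}\label{der}
\partial\det\cN=\frac1k\det\widehat\cN .
\end{equation}
The method, which uses null vectors of the matrix, follows \cite{BPRS13}. Let $\bs,\bt$ be generic, and write $\cN$ for $\cN(1,1,1)$. Put
\begin{equation}
\nu(x)=\frac{\prod_i(x-s_i)}{\prod_j(x-t_j)},\qquad f(x)=\frac{\nu(x+\e_3)}{\nu(x-\e_2)} .
\end{equation}
The residues of $f$ at $s_i+\e_2$ and at $t_j-\e_3$ are
\begin{equation}\label{rho}
\rho_{s_i}=-\e_1\prod_{l\ne i}\frac{s_{il}-\e_1}{s_{il}}\prod_j\frac{s_i-t_j}{s_i-t_j-\e_1},\qquad
\rho_{t_j}=\e_1\prod_{l\ne j}\frac{t_{jl}+\e_1}{t_{jl}}\prod_i\frac{s_i-t_j}{s_i-t_j-\e_1}.
\end{equation}
They form a vector $\rho$. Since $f(x)=1-k\e_1/x+O(x^{-2})$, its components add up to $-k\e_1$.

Expand $f$ in partial fractions. One sees that $-\chi\bigl(f(x)-f(x-\e_3)\bigr)$, taken at $x=s_i$ or $x=t_i+\e_2$, is the corresponding component of $\cN\rho$ without the term $\mu_i\rho_{s_i}$ or $\tilde\mu_i\rho_{t_i}$. The product form of $f$ gives
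\begin{equation}
f(s_i-\e_3)=f(t_i+\e_2)=0,\qquad \chi f(s_i)=\mu_i\rho_{s_i},\qquad -\chi f(t_i+\e_2-\e_3)=\tilde\mu_i\rho_{t_i}.
\end{equation}
Hence $\cN\rho=0$. Transposition of $\cN$ amounts to the exchange $\e_1\leftrightarrow\e_2$. So the vector $\rho'$ obtained from $\rho$ by this exchange satisfies $\rho'^{\rm t}\cN=0$, and its components add up to $-k\e_2$.

By \eqref{rho}, the numbers $\mu_i\rho_{s_i}\rho'_{s_i}$ and $-\tilde\mu_j\rho_{t_j}\rho'_{t_j}$ are the residues of $\chi\,\nu(x+\e_3)/\nu(x)$ at $s_i$ and $t_j-\e_3$. Summing them, we get
\begin{equation}
\rho'^{\rm t}(\partial\cN)\rho=k\,\e_1\e_2 .
\end{equation}
Both null vectors are non-zero, so $\adj\cN=C\rho\rho'^{\rm t}$ for some scalar $C$. Let $\mathbf 1$ be the column of ones. Then
\begin{equation}\label{adj}
\partial\det\cN=C\rho'^{\rm t}(\partial\cN)\rho=Ck\,\e_1\e_2,\qquad
\det\widehat\cN=\mathbf 1^{\rm t}(\adj\cN)\mathbf 1=Ck^2\e_1\e_2,
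\end{equation}
which proves \eqref{der}.

For common roots we apply the same argument to the limit of $U\cN^\delta$. Here $\cN^\delta=\cN+\mathcal E$, where $\mathcal E$ is diagonal with the non-zero entries $(\kappa_j-1)\tilde\mu_j$. These entries are $O(1)$ for $j\le q$ and $O(\delta)$ for $j>q$. By \eqref{rho}, the components of $\rho$ and $\rho'$ with labels $s_j,t_j$, $j\le q$, are $O(\delta)$. Hence $\mathcal E\rho$ and $\rho'^{\rm t}\mathcal E$ are $O(\delta)$, and the row $\rho'^{\rm t}U^{-1}$ has a finite limit. The limits of $\rho$ and $\rho'^{\rm t}U^{-1}$ are therefore null vectors of $\lim U\cN^\delta$. Since $U$ and $\partial U$ are bounded, we have
\begin{equation}
\rho'^{\rm t}U^{-1}\,\partial(U\cN^\delta)\,\rho=k\,\e_1\e_2+O(\delta),\qquad
(\rho'^{\rm t}U^{-1})(U\mathbf 1)=-k\e_2,\qquad \mathbf 1^{\rm t}\rho=-k\e_1 .
\end{equation}
So these null vectors are non-zero, and \eqref{adj} holds for the limits of the matrices multiplied by $U$. Thus \eqref{der}, multiplied by $\cH$, remains true in the limit.

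Now differentiate \eqref{core}, which is an identity between Laurent polynomials in $\bz$. By \eqref{Y} we have $\partial Y=\e_3\sum_{l>0}(P_l\otimes1-1\otimes P_l)$. Only the term with $l=|k|$ and the appropriate sign of $k$ contributes, so
\begin{equation}\label{PS}
\bigl((P_k\otimes1)\star S\bigr)(\bs|\bt)=\fF\quad(k>0),\qquad
\bigl((1\otimes P_{-k})\star S\bigr)(\bs|\bt)=-\fF\quad(k<0).
\end{equation}
For $l>0$, formulas \eqref{act1} and \eqref{cyc} give $\sC J_{-l}=(1-p^l)P_l*\sC$ at $\bs$, and $\sB J_{-l}=(p^{-l}-1)\sB*P_l$ at $\bt$. Together with \eqref{PS} this proves \eqref{FJ}.

If $p$ is not a root of unity, \eqref{FT} follows from \eqref{FJ}, \eqref{HJ} and \eqref{eig}. If $p=1$, the commutator in \eqref{act2} vanishes on-shell by \eqref{cyc}, and
\begin{equation}\label{T1}
\CC(\bs)T_{-l}=-l\Theta\,(P_l*\sC)(\bs),\qquad (\sB T_l^{\rm t})(\bt)=-l\Theta\,(\sB*P_l)(\bt).
\end{equation}
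Then \eqref{PS} gives $\CC(\bs)T_{-k}\BB(\bt)=-k\Theta\fF$ for both signs of $k$. This completes the proofs of Propositions~\ref{P-JT} and~\ref{P-com}.

\subsection{The norm}

Take $\bt=\bs$ and $\bz=(1,1,1)$ in \eqref{core} and \eqref{U}. Then $Y=1$, $q=n$ and $\alpha_j\to1$. Introduce the even function
\begin{equation}
\mathcal K(v)=\frac{d}{dv}\log\frac{g(v)}{g(-v)}=\sum_{a=1}^3\Bigl(\frac1{v-\e_a}-\frac1{v+\e_a}\Bigr).
\end{equation}
In the limit, row $s_j$ of $U\cN^\delta$ has ones in the columns $s_j$, $t_j$ and zeros elsewhere. Subtract column $s_j$ from column $t_j$ for every $j$. The determinant reduces to that of the block with labels $t_i,t_j$. Its entries for $i\ne j$ are
\begin{equation}
\cN_{t_i,t_j}+\cN_{s_i,s_j}-\cN_{s_i,t_j}-\cN_{t_i,s_j}=-\chi\mathcal K(s_{ij})=\chi G_{ij}.
\end{equation}
Its diagonal entries are the limits of $\kappa_j\tilde\mu_j-g_0^2/\mu_j$. Up to terms of order $\delta^2$ we have $\kappa_j=1-\delta\,r'(s_j)/r(s_j)$ and $\mu_j\tilde\mu_j/g_0^2=1-\delta\sum_{l\ne j}\mathcal K(s_{jl})$. So these limits equal $\chi G_{jj}$. Finally, $\chi^n\cH g_0^n$ tends to the prefactor in \eqref{norm}. This proves Corollary~\ref{C-norm}.

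\subsection{The KdV limit}

In the setting of Proposition~\ref{P-kdv} put $u=(u_1+u_2)/2$. For $k\ne0$,
\begin{equation}\label{TL}
T_k=\sL_k+\frac1{4\eta}\sum_l:\!J_lJ_{k-l}\!:+\,uJ_k .
\end{equation}
Every term other than $\sL_k$ annihilates either $\CC(\bs)$ or $\BB(\bt)$. So \eqref{FL} is formula \eqref{FT} with $p=1$ and $\Theta=2\e_3$.

It remains to prove the eigenvector property. Let $\bs$ be on-shell, with $n$ elements and $\det G\ne0$. Then $\CC(\bs)\ne0$ by \eqref{norm}. By the implicit function theorem, $\bs$ extends to a solution $\bs(p)$ of \eqref{BE} that is analytic near $p=1$. Write $E(p)=E(\bs(p))$. Let $v$ be a vector of level $n$ with $J_kv=0$ for all $k>0$. Then
\begin{equation}
Hv=nu\,v+\frac1{2\eta}\sum_{k>0}J_{-k}\sL_kv .
\end{equation}
Indeed, the part of $H$ that contains only the $b_k$ is $u$ times their level. The rest of $Hv$ is fixed by the relations $J_kHv=k\sL_kv$, which follow from \eqref{HJ} and \eqref{TL}. Apply $\CC(\bs(p))$ and use \eqref{act1}, \eqref{cyc}:
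\begin{equation}
\bigl(E(p)-nu\bigr)\,\CC(\bs(p))v=\frac1{2\eta}\sum_{k>0}(1-p^k)\,\bigl(P_k*\sC(\sL_kv)\bigr)(\bs(p)).
\end{equation}
The covector $\CC(\bs)$ vanishes on the images of the $J_{-k}$, so it is non-zero on some such $v$. Hence $E(1)=nu$. Now differentiate at $p=1$ and use \eqref{T1}, \eqref{TL}. We obtain
\begin{equation}
\CC(\bs)\sum_{k>0}\sL_{-k}\sL_k\,v=4\eta\,\e_3\,E'(1)\;\CC(\bs)v .
\end{equation}
Both covectors in this equation vanish on the images of the $J_{-k}$, so it holds for all $v$. Also $\CC(\bs)\sL_0=(\mathsf h+n)\CC(\bs)$. Thus $\CC(\bs)$ is an eigenvector of $\mathbf I_3$. The statement for $\BB(\bs)$ follows by transposition, which reverses the order of the bosons.

\section*{Conclusion}

We have shown that the form factors of the current and of the stress tensor in the quantum ILW model are single determinants in the Bethe roots. Together with the norm \eqref{norm}, they give the contribution of a Bethe state to the spectral expansion of the two-point functions of these fields. The determinant is the same for all ranks $N$ and all twists $p$. These parameters enter only through elementary prefactors and through the Bethe equations, and, for common roots, through $r'/r$.

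Several questions are left open. We have not proved that the on-shell vectors span the Fock space, and our statements concern on-shell vectors only. We have not treated pairs of sets that have both a common root and a difference $s_i-t_j\in\{\e_1,\e_2,-\e_3\}$. We also make no claim about composite fields, currents of spin greater than two, or primary fields of the $W$-algebra. The last case is of particular interest, since it would extend the factorization formula of \cite{AFLT11} to a finite twist.

\appendix

\section{Properties of the shuffle algebra}

The next lemma is known in substance; see \cite{FHHSY09,SV13,Neg14}. Determinants of Izergin type appear in the trigonometric version of the same commutative subalgebra in \cite{GZJ21,GG23}, which is the closest precedent for the case $\bt=\emptyset$ of \eqref{det}.

\begin{lemma}\label{L-sh}
The elements $P_k$ commute, formula \eqref{K} holds, and
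\begin{equation}\label{vir}
[\Lambda_k,P_l]=lP_{k+l},\qquad [\Lambda_1,\Lambda_k]=(k-1)\Lambda_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha=\e_a$. Let $K=\sum_nK_nz^n$ be defined by the components written in \eqref{K}. For a polynomial $\psi$ of one variable,
\[
\psi(x)*K_{n-1}-K_{n-1}*\psi(x-\alpha)=\frac{K_n}{\alpha}\sum_i\Bigl(\psi(x_i)\prod_{j\ne i}g_a(x_{ij})-\psi(x_i-\alpha)\prod_{j\ne i}g_a(x_{ji})\Bigr).
\]
The sum is $\alpha^2/\sigma$ times the sum of the residues of $\psi(y)g_a(y,\bx)$. At infinity,
\[
g_a(y,\bx)=1+\frac\sigma\alpha\Bigl(\frac n{y^2}+\frac{2\sum_ix_i-n\alpha}{y^3}+\dots\Bigr).
\]
The choices $\psi=1,y,y^2$ therefore give
\begin{gather}
[e_0,K]=0,\qquad [e_1,K]+\alpha K*e_0=\partial_zK,\label{A1}\\
[e_2,K]+2\alpha K*e_1-\alpha^2K*e_0=\frac2zDK-\alpha\,\partial_zK.\label{A2}
\end{gather}
Let $\cA$ be the algebra generated by the $K_n$. It contains $e_0=K_1/\alpha$ as a central element. By \eqref{A1}, the derivation $\ad e_1$ preserves $\cA$, and hence its center. So all $P_k$ are central in $\cA$. The second equation in \eqref{A1} has a unique solution with $K_0=1$. The series $\exp_*X$ with $X=\alpha\sum_kP_kz^k/k$ is such a solution. This proves \eqref{K} and shows that $\cA$ is commutative.

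Multiply \eqref{A2} by $K^{-1}$ on the right, and put $\Phi(w)=(e^w-1)/w$. We get
\[
\Phi(\ad X)\Bigl([e_2,X]-\frac2zDX\Bigr)\equiv-2\alpha\,e_1\quad\text{mod }\cA[[z]].
\]
The operator $\ad X$ annihilates $\cA$ and maps $e_1$ into $\cA[[z]]$, so the factor $\Phi(\ad X)$ can be dropped. Thus $[e_2,P_k]-2k\Lambda_{k+1}\in\cA$. The substitution $\bx\to-\bx$ is an antiautomorphism that fixes $\cA$ pointwise and changes the sign of this element. Hence
\begin{equation}\label{A3}
[e_2,P_k]=2k\Lambda_{k+1}.
\end{equation}

The first relation in \eqref{vir} holds for $k=1$ by definition. Assume it for some $k$ and all $l$. Applying $D$ to $[P_k,P_l]=0$, we find $[\Lambda_l,P_k]=kP_{k+l}$ for all $l$. Then by \eqref{A3}
\[
2k[\Lambda_{k+1},P_l]=[[e_2,P_k],P_l]=[[e_2,P_l],P_k]=2l[\Lambda_{l+1},P_k]=2kl\,P_{k+l+1},
\]
which completes the induction. The second relation follows by applying $D$ to $[e_1,P_k]=kP_{k+1}$ and using \eqref{A3}.
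\end{proof}

\section{Action formulas}\label{A-act}

First let $N=1$, and omit the index $i$. Put $\ell_k=L_{-k}+(u-k\theta/2)a_{-k}$. For $k,l>0$,
\[
[h,a_{-k}]=k\ell_k,\qquad [\ell_k,a_{-l}]=l\,a_{-k-l},\qquad [\ell_1,\ell_k]=(k-1)\ell_{k+1}.
\]
Define $\tau_kM=[\Lambda_k,M]-k\theta P_k*M$. By Lemma~\ref{L-sh},
\[
[\tau_k,\ad P_l]=l\ad P_{k+l},\qquad [\tau_1,\tau_k]=(k-1)\tau_{k+1}.
\]
We claim that $\sC\ell_k=\tau_k\sC$. By the relations for $[\ell_1,\ell_k]$ and $[\tau_1,\tau_k]$, it is enough to prove this for $k=1,2$. The difference $\Xi$ of the two sides satisfies $\Xi a_{-l}=[P_l,\Xi]$, so it is enough to evaluate it on $|0\rangle$.

For $k=1$ both sides have the value $\theta(u-\theta/2)$. For $k=2$ put $v=x_1-x_2$ and $y=x_1+x_2-2u$. Since $\theta$ is one of the $\e_a$, the elements $[P_1,[P_1,\sd]]$ and $[P_2,\sd]$ have the values $2\theta^2(v^2-\theta^2)$ and $-2\sigma\theta y$. Both sides then have the value $-\sigma\theta\bigl(v^2-\theta^2+2(u-\theta)y\bigr)$. This proves the claim.

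Now put $\Xi=\sC h-D\sC-\sigma\sum_kkP_k*\sC a_k$. Using $\sigma\eta=-\theta$, we find
\[
\Xi a_{-l}-[P_l,\Xi]=l\,(\sC\ell_l-\tau_l\sC)=0 .
\]
Since $\Xi|0\rangle=0$, we conclude that $\Xi=0$.

For general $N$, the first formula in \eqref{act1} is the Leibniz rule for $\ad P_k$. To obtain the second, apply the result for one boson to each factor $\sC_j$. Then move $P_k$ to the left through the factors $\sC_i$ with $i<j$, using $\sC_i*P_k=P_k*\sC_i-\sC_ia^{(i)}_{-k}$. The extra terms produce the sum over $i<j$ in $H$. Finally, \eqref{act1} and $[J_k,J_{-k}]=-k\Theta/\sigma$ give
\[
\sC[H,J_{-k}]=k[\Lambda_k,\sC]-k^2\Theta\,P_k*\sC .
\]
By \eqref{HJ} this is \eqref{act2}. The formulas for $\sB$ follow by reversing the order of the bosons.

\section{Properties of the highest coefficient}

We say that $F$ has poles of type $+$ or of type $-$ at $\gamma$ if its poles at $s_i-t_j=\gamma$ are at most simple and, respectively,
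\begin{equation}\label{types}
\Res_{s=t+\gamma}F(\{\bs,s\}|\{\bt,t\})=
\begin{cases}
\phantom{-}\sigma\,\omega(\bs,s)\,\omega(t,\bt)\,F(\bs|\bt),\\
-\sigma\,\omega(s,\bs)\,\omega(\bt,t)\,F(\bs|\bt).
\end{cases}
\end{equation}

\begin{lemma}\label{L-Z}
The only poles of $Z$ and $Z^{-1}$ are at $s_i=t_j$. They are of type $+$ for $Z$ and of type $-$ for $Z^{-1}$. Moreover, $Z^{[\gamma]}\to1$ and $(Z^{-1})^{[\gamma]}\to1$ as $\gamma\to\infty$.
\end{lemma}

\begin{proof}
We use induction on $n=\#\bs=\#\bt$. For $n=1$ the functions are $\pm\sigma/(s-t)$. Let $n\ge2$. By \eqref{Zdef}, the component $Z_n$ has at most simple poles at $s_i=t_j$, and possibly a pole on the hyperplane $\sum_is_i=\sum_jt_j$.

To exclude the latter, use \eqref{SP} with $N=1$; note that $Z$ does not depend on $N$. Up to products of lower components, $(Z^{-1})_n=-Z_n$. Therefore, up to such products, the polynomial $S(\bs|\bt)$ equals
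\[
Z_n(\bs|\bt)\bigl(\lambda_+(\bs)\lambda_-(\bt)-\lambda_-(\bs)\lambda_+(\bt)\bigr).
\]
The bracket does not vanish identically on the hyperplane, as one sees by taking $\lambda_+(s_1)=0$ and the other variables generic. So $Z_n$, and hence $(Z^{-1})_n$, is regular there.

Now take the residue of \eqref{Zdef} at $s=t$, and let $\bs,\bt$ denote the other variables. Since $\Omega$ is polynomial, only the terms with both $s$ and $t$ in the factor $Z$ contribute. By induction their sum is
\[
\sigma\,\omega(\bs,s)\,\omega(t,\bt)\,(\Omega\star Z)(\bs|\bt)=\sigma\,\omega(\bs,s)\,\omega(t,\bt)\,(\cD Z)(\bs|\bt).
\]
Division by $\sum_is_i-\sum_jt_j$ gives \eqref{types}. The same argument applies to $\cD Z^{-1}=-Z^{-1}\star\Omega$. Finally, the $P_k$ are translation invariant by \eqref{K}, so $\Omega^{[\gamma]}=\Omega$. The two recursions then show that all components with $n\ge1$ are $O(1/\gamma)$.
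\end{proof}

The function $W_a$ in the next lemma is the rational form of a correlation function in a free field representation of the quantum toroidal algebra \cite{FHHSY09}.

\begin{lemma}\label{L-sum}
Let $Y_a=K_a(z_a)\otimes K_a(z_a^{-1})$ and $W_a(\bs|\bt)=Y_a(\bs|\bt)\,g_a(\bs,\bt)$. Then
\begin{equation}
(Z^{-1})^{[-\e_a]}\star Y_a\star Z=W_a .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $F$ has poles of type $+$ at $\gamma$ and $G$ has poles of type $-$ at $\gamma$. Then $F\star G$ is regular at $s-t=\gamma$. Indeed, fix a partition of the other variables. The pair $s,t$ produces a pole when it is placed in $F$ and when it is placed in $G$. By \eqref{types}, the two residues are $+\sigma$ and $-\sigma$ times the same product
\[
\omega(\bs_\I,s)\,\omega(s,\bs_\II)\,\omega(t,\bt_\I)\,\omega(\bt_\II,t)\cdot F(\bs_\I|\bt_\I)\,G(\bs_\II|\bt_\II)\,\omega(\bs_\I,\bs_\II)\,\omega(\bt_\II,\bt_\I),
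\]
so they cancel.

By \eqref{funcs} and \eqref{K}, the function $W_a$ has poles of type $+$ at $0$. Since $g_a(v-\e_a)=g_a(-v)$, it has poles of type $-$ at $-\e_a$. It has no other poles. Consider
\[
Q=Z^{[-\e_a]}\star W_a\star Z^{-1}.
\]
By Lemma~\ref{L-Z}, the poles at $-\e_a$ cancel between the first two factors, and the poles at $0$ cancel between the last two. So all components of $Q$ are polynomials. As $\gamma\to\infty$, the shifted outer factors tend to $1$, and $W_a^{[\gamma]}\to Y_a$. Thus $Q^{[\gamma]}$ is a polynomial in $\gamma$ with the limit $Y_a$, and therefore $Q=Y_a$. This is the required identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Kor82} V.~E.~Korepin, {\it Calculation of norms of Bethe wave functions}, Commun. Math. Phys. {\bf 86} (1982) 391.

\bibitem{Sla89} N.~A.~Slavnov, {\it Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz}, Theor. Math. Phys. {\bf 79} (1989) 502.

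\bibitem{KMT99} N.~Kitanine, J.~M.~Maillet, V.~Terras, {\it Form factors of the XXZ Heisenberg spin-1/2 finite chain}, Nucl. Phys. B {\bf 554} (1999) 647.

\bibitem{BPRS13} S.~Belliard, S.~Pakuliak, E.~Ragoucy, N.~A.~Slavnov, {\it Form factors in $SU(3)$-invariant integrable models}, J. Stat. Mech. (2013) P04033.

\bibitem{PRS14} S.~Pakuliak, E.~Ragoucy, N.~A.~Slavnov, {\it Form factors in quantum integrable models with $GL(3)$-invariant $R$-matrix}, Nucl. Phys. B {\bf 881} (2014) 343.

\bibitem{BLZ96} V.~V.~Bazhanov, S.~L.~Lukyanov, A.~B.~Zamolodchikov, {\it Integrable structure of conformal field theory, quantum KdV theory and thermodynamic Bethe ansatz}, Commun. Math. Phys. {\bf 177} (1996) 381.

\bibitem{OP10} A.~Okounkov, R.~Pandharipande, {\it Quantum cohomology of the Hilbert scheme of points in the plane}, Invent. Math. {\bf 179} (2010) 523.

\bibitem{MO19} D.~Maulik, A.~Okounkov, {\it Quantum groups and quantum cohomology}, Ast\'erisque {\bf 408} (2019).

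\bibitem{Lit13} A.~V.~Litvinov, {\it On spectrum of ILW hierarchy in conformal field theory}, JHEP {\bf 11} (2013) 155, arXiv:1307.8094.

\bibitem{FJMM15} B.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin, {\it Quantum toroidal $\mathfrak{gl}_1$ and Bethe ansatz}, J. Phys. A {\bf 48} (2015) 244001, arXiv:1502.07194.

\bibitem{AO17} M.~Aganagic, A.~Okounkov, {\it Quasimap counts and Bethe eigenfunctions}, Mosc. Math. J. {\bf 17} (2017) 565.

\bibitem{LV20} A.~Litvinov, I.~Vilkoviskiy, {\it Liouville reflection operator, affine Yangian and Bethe ansatz}, JHEP {\bf 12} (2020) 100, arXiv:2007.00535.

\bibitem{AFLT11} V.~A.~Alba, V.~A.~Fateev, A.~V.~Litvinov, G.~M.~Tarnopolsky, {\it On combinatorial expansion of the conformal blocks arising from AGT conjecture}, Lett. Math. Phys. {\bf 98} (2011) 33.

\bibitem{CO12} E.~Carlsson, A.~Okounkov, {\it Exts and vertex operators}, Duke Math. J. {\bf 161} (2012) 1797.

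\bibitem{Smi98} F.~A.~Smirnov, {\it Quasi-classical study of form factors in finite volume}, arXiv:hep-th/9802132.

\bibitem{ABRR98} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy, Ph.~Roche, {\it Universal solutions of quantum dynamical Yang--Baxter equations}, Lett. Math. Phys. {\bf 44} (1998) 201.

\bibitem{Res86} N.~Yu.~Reshetikhin, {\it Calculation of the norm of Bethe vectors in models with $SU(3)$-symmetry}, Zap. Nauchn. Sem. LOMI {\bf 150} (1986) 196.

\bibitem{FHHSY09} B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi, S.~Yanagida, {\it A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. {\bf 50} (2009) 095215.

\bibitem{SV13} O.~Schiffmann, E.~Vasserot, {\it Cherednik algebras, $W$-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbb A^2$}, Publ. Math. IH\'ES {\bf 118} (2013) 213.

\bibitem{Neg14} A.~Negu\c{t}, {\it The shuffle algebra revisited}, Int. Math. Res. Not. (2014) 6242.

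\bibitem{GZJ21} A.~Garbali, P.~Zinn-Justin, {\it Shuffle algebras, lattice paths and the commuting scheme}, arXiv:2110.07155.

\bibitem{GG23} A.~Garbali, A.~Gunna, {\it Shuffle algebras, lattice paths and Macdonald functions}, arXiv:2312.06138.

\end{thebibliography}

\end{document}
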